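\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EL}{\mathsf{E}}
\newcommand{\Fmc}{\mathcal{F}_{\mu c}}
\newcommand{\Fec}{\mathcal{F}_{ec}}
\newcommand{\Vb}{\overline{V}}

\begin{document}

\title{The Peierls bracket on non-trivial bundles:\\ a correction and a short proof}
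\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Brunetti and Moro state that the microcausal functionals on the sections of a fiber bundle form a nuclear Poisson algebra under the Peierls bracket. The statement is false, for two independent reasons. The bracket need not be continuous, as Hawkins, Rejzner and Visser found, and the Jacobi identity can fail off shell when the fibers are curved. We give a short proof of the corrected theorem, for arbitrary bundles and nonlinear normally hyperbolic Lagrangians. M{\o}ller operators reduce closure to one lemma on the substitution of multilinear operators, and the defect in the Jacobi identity is computed exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the main theorem of Brunetti and Moro \cite{BM}, in a form in which it is true. Extending the scalar theory of \cite{BFR}, Theorem~5.3 of \cite{BM} asserts that the microcausal functionals on the sections of a fiber bundle form a nuclear locally convex space, and a Poisson $*$-algebra for the Peierls bracket of a normally hyperbolic Lagrangian. It rests on Theorems~4.12--4.14 of that paper, which concern the extension of the bracket, its closure and the Jacobi identity.

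The literal statement cannot be proved, because two of its assertions are false. The first is closure. Hawkins, Rejzner and Visser \cite{HRV} showed that the bracket of two microcausal functionals can be discontinuous, even for a free field. Their remedy is to require the wave front set condition to hold uniformly on compact sets of configurations; functionals with this property are called \emph{equicausal}. The second is the Jacobi identity. In \cite{BM} the field equations are linearized at $\varphi$ in the chart centered at $\varphi$. The result is a covariant Hessian, whose derivative is not totally symmetric when the fibers are curved. We shall find
\begin{equation}\label{eq_jacobi}
 \sum_{\mathrm{cyc}}\{\{F_1,F_2\},F_3\}
 =-\Big\langle \EL,\ \sum_{\mathrm{cyc}}R(\cG\,dF_1,\cG\,dF_2)\,\cG^-dF_3\Big\rangle ,
\end{equation}
where $\EL$ is the Euler--Lagrange expression, $R$ is the curvature of the fibers, and $\cG=\cG^+-\cG^-$ is the causal propagator. For wave maps into $S^2$, the Jacobi identity holds only at solutions.

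Our theorem departs from that of \cite{BM} in these two respects. The bracket of a microcausal functional with an equicausal one is microcausal, and the equicausal functionals are closed under the bracket. They form a nuclear Poisson $*$-algebra when the fibers are flat, and a Poisson $*$-algebra modulo the field equations in every case. The bundle is arbitrary, and the propagator may depend on the field.

The closure argument in \cite{BM} expands each derivative of the causal propagator and follows a chain of covectors through every term. That of \cite{HRV} is for free fields and passes through the $\star$-product. We use instead the identity $\cG_\varphi=r_\varphi\cG_0r_\varphi^t$, where $r_\varphi$ is the M{\o}ller operator, to write the bracket with a \emph{fixed} propagator. What remains is the observation that operators preserving the time orientation of covectors can be substituted into one another and into microcausal forms. The same identity gives the first derivative of the bracket in a form from which \eqref{eq_jacobi} follows by relabeling indices.

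Several ingredients are known. The M{\o}ller identity is standard; see \cite{DF,DHP,MMV}. The idea of handling field dependent propagators by composing multilinear maps is due to Dabrowski \cite{Dab}, who applied it to other variants of the microcausal class. Wave front sets of Green operators depending on a parameter were studied in \cite{HW}. For flat fibers, the Jacobi identity is classically derived from the symmetry of the third derivative of the action \cite{Mar,BFR}. Marolf \cite{Mar} also observed that the off-shell bracket depends on a linear structure or a connection, but we are not aware of an earlier statement of \eqref{eq_jacobi}. No lemma of \cite{BM} or \cite{HRV} is used in our proofs.

The article is arranged as follows. Section~2 fixes the setting and states the classical results that we quote. Section~3 defines the observables and proves the substitution lemma. Section~4 establishes closure and \eqref{eq_jacobi}. Section~5 collects the results in Theorem~\ref{thm_main}. Section~6 shows that neither correction can be omitted.

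\section{Geometrical setting}

\subsection{Preliminaries}

Let $(M,g)$ be a globally hyperbolic spacetime. We denote by $\Vb_\pm\subset T^*M$ the closed future and past cones, zero included, and we omit the base points of covectors. Densities are trivialized by $d\mu_g$, and $\langle\cdot,\cdot\rangle$ is the integrated pairing. The symbols $\cE$, $\cD$, $\cD'$, $\cE'$ stand for smooth, test, distributional and compactly supported distributional sections of a vector bundle that will be clear from the context.

By a \emph{family} we mean an indexed set of distributions which is bounded in $\cD'$. Its wave front set is defined as for a single distribution, except that the rapid decay of the localized Fourier transforms must be uniform in the index. This is the smallest closed cone $\Xi$ for which the family is bounded in H\"ormander's space $\cD'_\Xi$. It is empty exactly when the family is bounded in $\cE$.

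Multilinear forms and operators are identified with their kernels. For a $k$-linear operator $a$ we write $(\eta;\xi)\in\WF'(a)$ if $(\eta,-\xi)\in\WF(a)$. Here $\eta$ belongs to the output and $\xi=(\xi_1,\dots,\xi_k)$ to the arguments. For a form, $\eta$ is absent. A subscript $0$ means that the zero section is added. We use two classical results.

\begin{itemize}
\item[(W1)] Families satisfy $\WF_0(a\otimes b)\subset\WF_0(a)\times\WF_0(b)$. Next, substitute a family of operators $a$ into the first argument of a family $b$. Assume that one of them has fixed compact support in the contracted variable, and that no $\zeta\neq0$ satisfies both $(\zeta;0)\in\WF'(a)$ and $(0;\zeta,0)\in\WF'(b)$. Then the result is a family, and for each $(\eta;\xi',\xi'')$ in its $\WF'$ there is $\zeta$ with
\[
 (\zeta;\xi')\in\WF'_0(a),\qquad(\eta;\zeta,\xi'')\in\WF'_0(b).
\]
For single distributions see \cite[Theorems 8.2.9 and 8.2.14]{Hor}. The statement holds for families because tensor products, pull-backs and proper push-forwards preserve bounded sets in the spaces $\cD'_\Xi$ \cite{BDH}.

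\item[(W2)] Let $A$ be a differential operator with principal symbol $p\cdot\mathrm{id}$, where $p$ is real. Then $p=0$ on $\WF(\kappa)\setminus\WF(A\kappa)$. Where the Hamilton field of $p$ is not radial, a bicharacteristic through a point of this set stays in $\WF(\kappa)$ until it meets $\WF(A\kappa)$ \cite{DH,Den}.
\end{itemize}

Now let $P=hD$ be a formally symmetric operator, where $h$ is a nondegenerate fiber metric and $D$ is normally hyperbolic, that is, has principal symbol $g^{-1}\otimes\mathrm{id}$. We recall the following facts \cite{BGP,Bar,DH,IS}.

\begin{itemize}
\item[(G1)] $P$ has inverses $\cG^+$ and $\cG^-$ on smooth or distributional sections with past, respectively future, compact support. They are transposes of each other, and $\supp\cG^\pm f\subset J^\pm(\supp f)$. Every smooth solution of $Pu=0$ with compactly supported Cauchy data equals $\cG f$ for some $f\in\cD$, where $\cG=\cG^+-\cG^-$.
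\item[(G2)] $\cG^\pm:H^n_{\mathrm{comp}}\to H^{n+1}_{\mathrm{loc}}$ is continuous for all $n\geq0$.
\item[(G3)] $\WF'(\cG)$ is contained in the closed cone $\cC$ of pairs $(\eta;\xi)$ of nonzero null covectors on a common bicharacteristic. Such covectors have the same time orientation.
\end{itemize}

If $P_1$ and $P_2$ are two such operators, agreeing outside a compact set, then (G1) gives
\begin{equation}\label{eq_resolvent}
 \cG_2^\pm-\cG_1^\pm=-\cG_2^\pm(P_2-P_1)\,\cG_1^\pm .
\end{equation}

\subsection{Field configurations and linearized equations}\label{sec_lagr}

Let $B\to M$ be a fiber bundle with vertical bundle $VB$, and let $\cU$ be an open subset of the manifold of sections of $B$; the $CO$-open sets of \cite{BM} are examples. The chart centered at $\varphi_0$ is $u\mapsto\exp_{\varphi_0}(u)$, where $\exp$ is a fiberwise exponential map and $u$ ranges over a neighborhood of $0$ in $\cD=\Gamma_c^\infty(M\leftarrow\varphi_0^*VB)$. Transition maps act pointwise, and within a chart we identify each $\varphi^*VB$ with $\varphi_0^*VB$. Smoothness is always meant in the sense of Bastiani: all iterated directional derivatives exist and are jointly continuous.

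In a chart, the expansion $\exp_y(v)=y+v-\frac12\Gamma_y(v,v)+O(v^3)$ defines the Christoffel symbols of a torsion-free connection on the fibers. At the center of the chart $\Gamma_0=0$, so that the curvature there is
\[
 R(u,v)w=(\partial_u\Gamma)(v,w)-(\partial_v\Gamma)(u,w).
\]
For a vector or affine bundle with its affine charts, $R=0$.

A generalized Lagrangian enters only through its Euler--Lagrange expression $\EL(\varphi)$, a smooth section of $(\varphi^*VB)'$ which depends locally on $\varphi$. As in \cite{BM}, the linearized operator $P_\varphi$ is the second variation of the action in the chart centered at $\varphi$. It is formally symmetric, and in an arbitrary chart it reads
\begin{equation}\label{eq_hessian}
 \langle P_\varphi v,w\rangle=\langle d\EL_\varphi(v),w\rangle-\langle\EL(\varphi),\Gamma_\varphi(v,w)\rangle .
\end{equation}
We make two standing assumptions.
\begin{itemize}
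\item[$(i)$] $P_\varphi=h_\varphi D_\varphi$, where $h$ is a fiber metric on $VB$ and $D_\varphi$ is normally hyperbolic.
\item[$(ii)$] The map $\varphi\mapsto\EL(\varphi)\in\cE$ is smooth.
\end{itemize}
The first is the hypothesis of \cite{BM}. The second makes explicit the smooth dependence on $\varphi$ used in \cite[Lemma~4.3]{BM}, and holds for every Lagrangian given by a smooth density on a jet bundle. Since $d\EL_\varphi$ is a differential operator and higher derivatives are symmetric, every $d^kP_\varphi$ is a multidifferential operator whose coefficients depend smoothly on $\varphi$.

\section{Observables}

\begin{definition}
A point lies outside the \emph{support} of $F:\cU\to\mathbb R$ if it has a neighborhood $V$ such that $F(\exp_\varphi u)=F(\varphi)$ whenever $\supp u\subset V$ and both sides are defined. A \emph{functional} is a smooth function on $\cU$ with compact support in this sense.
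\end{definition}

By differentiation, $d^kF_\varphi$ is supported in $(\supp F)^k$, and the variations in the definition do not change $dF_\varphi$.

\begin{definition}
A family of $k$-linear forms is \emph{microcausal} if its wave front set does not meet $\Vb_+^k\cup\Vb_-^k$. A family $a$ of $k$-linear operators, $k\geq0$, is \emph{oriented} if, for both signs,
\[
 (\eta;\xi)\in\WF'(a),\quad\xi\in\Vb_\pm^k\quad\Longrightarrow\quad\eta\in\Vb_\pm\setminus0 .
\]
\end{definition}

Taking $\xi=0$ shows that an oriented family has no elements $(\eta;0)$ in its $\WF'$. By (W1), it therefore maps bounded sets of test sections to bounded subsets of $\cE$. For $k=0$, an oriented family is just a bounded subset of $\cE$.

The next lemma contains all the reasoning about cones that closure requires. In $(b)$ and $(c)$ we assume the support condition of (W1).

\begin{lemma}\label{lemma_subst}\leavevmode
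\begin{itemize}
\item[$(a)$] Multidifferential operators of bounded order, with coefficients bounded in $\cE$, form an oriented family.
\item[$(b)$] Substituting an oriented family into an oriented (resp.\ microcausal) family gives an oriented (resp.\ microcausal) family.
\item[$(c)$] Let $t$ be a microcausal family of $(k+1)$-linear forms, regarded as $k$-linear operators with values in $\cE'$, and let $\cG$ be a fixed causal propagator. Then $\cG t$ is oriented.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry we need only consider arguments in $\Vb_+$.

$(a)$ On $\WF'$ we have $\eta=\xi_1+\dots+\xi_k$. A sum of elements of $\Vb_+$, not all zero, lies in $\Vb_+\setminus0$.

$(b)$ Let $a$ be oriented and let $b$ be the outer family. Take an element $(\eta;\xi',\xi'')$ of $\WF'$ of the result, with all arguments in $\Vb_+$, and choose $\zeta$ by (W1). Then $\zeta\in\Vb_+$, and $\zeta=0$ only if $\xi'=0$. Thus $(\eta;\zeta,\xi'')$ is nonzero, so it belongs to $\WF'(b)$, and its arguments lie in $\Vb_+$. This is impossible if $b$ is microcausal. If $b$ is oriented, it gives $\eta\in\Vb_+\setminus0$.

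$(c)$ By (G3), (W1) applies. Take $(\eta;\xi)\in\WF'(\cG t)$ with $\xi\in\Vb_+^k$, and the corresponding $\zeta$. Since $\zeta=0$ forces $\eta=0$, the pair $(\zeta,-\xi)$ is nonzero and so belongs to $\WF(t)$. Microcausality gives $\zeta\notin\Vb_-$. In particular $\zeta\neq0$, so $(\eta;\zeta)\in\cC$. Hence $\zeta$ is null and lies in $\Vb_+\setminus0$, and so does $\eta$.
\end{proof}

\begin{definition}\label{def_classes}
Let $\Phi_\varphi$ be a form or an operator depending smoothly on $\varphi$ in a chart. We call $\Phi$ microcausal, or oriented, \emph{on a set $C$} if every family $(d^k\Phi_\varphi)_{\varphi\in C}$, $k\geq0$, is so; the directions of differentiation count as arguments. A functional is \emph{microcausal} if it is microcausal on each one-point set, and \emph{equicausal} if it is microcausal on each compact subset of a chart. The two classes are denoted by $\Fmc\supset\Fec$.
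\end{definition}

The first class is that of \cite{BFR,BM}.\footnote{The formula in \cite[Definition~4.9]{BM} interchanges the allowed cone and its complement. We follow the meaning used in the proofs there.} The second is that of \cite{HRV}, written with bounded sets in place of equicontinuous ones. Neither depends on the Lagrangian.

The derivatives of a transition map are multidifferential operators of order zero. By the chain rule and Lemma~\ref{lemma_subst}$(a)$,$(b)$, both conditions are therefore independent of the chart. They may be checked near each configuration, because a finite union of microcausal families is microcausal. Both classes are unital algebras, by the Leibniz rule and the first assertion of (W1). Finally, the integral of a smooth function of a jet of $\varphi$, compactly supported in $M$, is equicausal: its derivatives have uniform wave front set in $\{\xi_1+\dots+\xi_k=0\}$.

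\section{The Peierls bracket}

For $F,H\in\Fmc$ put
\[
 X_H=\cG_\varphi\,dH_\varphi,\qquad Y_H=\cG^-_\varphi\,dH_\varphi,\qquad
 \{F,H\}(\varphi)=\langle dF_\varphi,X_H\rangle .
\]
Throughout this section $K$ is a compact set which contains the supports of the functionals involved and satisfies $K=J^+(K)\cap J^-(K)$. By global hyperbolicity, every compact set lies in such a set.

\begin{proposition}\label{prop_pointwise}
The bracket of two microcausal functionals is a well-defined function on $\cU$ with support in $K$. It is bilinear and antisymmetric, and satisfies the Leibniz rule.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma_subst}$(c)$ with $k=0$, the section $X_H$ is smooth, so the pairing is defined. It is plainly linear in each entry and a derivation in $F$.

Let $\alpha,\beta\in\cE'$ be microcausal. Approximate $\alpha$ by a microcausal family of test sections $\alpha_n$ with fixed compact support \cite[Theorem~8.2.3]{Hor}. The sequence $\cG_\varphi\alpha_n$ is bounded in $\cE$ by Lemma~\ref{lemma_subst}$(c)$, and converges weakly. As bounded subsets of $\cE$ are relatively compact, it converges in $\cE$. Passing to the limit in $\langle\alpha_n,\cG_\varphi\beta\rangle=-\langle\beta,\cG_\varphi\alpha_n\rangle$ gives
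\begin{equation}\label{eq_antisym}
 \langle\alpha,\cG_\varphi\beta\rangle=-\langle\beta,\cG_\varphi\alpha\rangle ,
\end{equation}
and hence antisymmetry.

Finally, vary $\varphi$ on a compact set $S$ disjoint from $K$, leaving $dF$ and $dH$ unchanged. By \eqref{eq_resolvent}, the change in $\cG^\pm dH$ is supported in the closed set $J^\pm(S\cap J^\pm(K))$. This set misses $K$, because $K=J^+(K)\cap J^-(K)$. So the bracket does not change.
\end{proof}

We now reduce to a Fr\'echet space. Work in the chart centered at an arbitrary configuration. Choose a convex open neighborhood $\Omega_0\subset\cD$ of $0$ contained in $\cU$, and a cutoff $\chi\in C_c^\infty(M)$ equal to $1$ near $K$. The set
\[
 \Omega=\{\varphi\in\cE:\chi\varphi\in\Omega_0\}
\]
is convex and open in $\cE$. For $\varphi\in\Omega\cap\Omega_0$, the differentials $dF$ and $dH$ are constant on the segment from $\varphi$ to $\chi\varphi$. By the last paragraph of the proof above, the bracket has the same value at both ends. We may therefore replace $F(\varphi)$, $H(\varphi)$ and $P_\varphi$ by $F(\chi\varphi)$, $H(\chi\varphi)$ and $P_{\chi\varphi}$, and work on $\Omega$. After this replacement, $Q_\varphi=P_\varphi-P_0$ and its derivatives are supported in $\supp\chi$ in all their variables.

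\begin{lemma}\label{lemma_green}\leavevmode
\begin{itemize}
\item[$(a)$] On test sections $f$ with support in a fixed compact set, $(\varphi,f)\mapsto\cG^\pm_\varphi f\in\cE$ is smooth, and $d\cG^\pm(u)=-\cG^\pm\,dP(u)\,\cG^\pm$.
\item[$(b)$] For compact $C\subset\Omega$, the family $(\cG^+_\varphi)_{\varphi\in C}$ is oriented.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $G_\varphi=\cG^\pm_\varphi h_\varphi$ be the Green operator of $D_\varphi$. Fix $\psi\in\Omega$, an integer $n\geq0$ and a compact set $L\supset\supp\chi$. The difference $q_\varphi=D_\varphi-D_\psi$ has order one and is supported in $L$. By (G2), $q_\varphi G_\psi$ is a bounded operator on the space of $H^n$ sections supported in $L$. It is smooth in $\varphi$ for the operator norm, and vanishes at $\psi$. Thus, near $\psi$,
\[
 G_\varphi=G_\psi(1+q_\varphi G_\psi)^{-1}
\]
is smooth in $\varphi$ for the local $H^n$ operator norms. Since $\psi$ and $n$ are arbitrary, Sobolev embedding gives the first claim. The formula follows from \eqref{eq_resolvent}.

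$(b)$ Let $\Lambda$ be the union of $\cC$ and the diagonal $\{(\xi;\xi):\xi\neq0\}$. This closed cone satisfies the orientation condition, so it suffices to show that the family has $\WF'\subset\Lambda$. The family is bounded in $\cD'$ by $(a)$, and we must bound each Fourier seminorm away from $\Lambda$. Every sequence in $C$ has a subsequence lying on a smooth curve $\varphi_s$ in $\Omega$, with $s\in[0,1]$, by the special curve lemma \cite[2.8]{KM}. It is therefore enough to obtain the bound along such a curve.

Regard the kernel of $\cG^+_{\varphi_s}$ as a distribution $\kappa(s,x,y)$ on $\mathbb R\times M^2$. Let $\sigma$ be the covariable of $s$. By the proof of $(a)$ with $n=0$, the Fourier transform of $\kappa$, localized by a product of cutoffs, decays rapidly in $\sigma$, uniformly in the other covariables. Hence $\sigma=0$ on $\WF(\kappa)$.

Take $(0,\eta,-\xi)\in\WF(\kappa)$ with $\eta\neq0$. Acting in $x$, the operator $D_{\varphi_s}$ is a differential operator on $\mathbb R\times M^2$ with principal symbol $g^{-1}(\eta,\eta)\,\mathrm{id}$. It maps $\kappa$ to a smooth multiple of $\delta(x,y)$. By (W2), either $(\eta;\xi)$ is diagonal, or $\eta$ is null and the singularity propagates along its bicharacteristic, with $s,y,\xi$ fixed, until it meets the diagonal. It must meet the diagonal, because towards the past the bicharacteristic leaves $J^+(y)$, and hence the support of $\kappa$. Thus $(\eta;\xi)\in\Lambda$. If instead $\xi\neq0$, the same argument applies in the variable $y$, by transposition.

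Consequently, if $V$ is a closed cone avoiding $\Lambda$ over the support of a cutoff, the localized Fourier transform of $\kappa$ decays rapidly on $\mathbb R\times V$. Inverting the transform in $\sigma$ gives rapid decay on $V$, uniformly for $s\in[0,1]$.
\end{proof}

\begin{theorem}\label{thm_closure}
If $F\in\Fmc$ and $H\in\Fec$, then $\{F,H\}\in\Fmc$. If also $F\in\Fec$, then $\{F,H\}\in\Fec$.
\end{theorem}

\begin{proof}
Let $r_\varphi=1-\cG^+_\varphi Q_\varphi$, whose transpose is $r_\varphi^t=1-Q_\varphi\cG_\varphi^-$. By \eqref{eq_resolvent}, $\cG^+_\varphi=r_\varphi\cG_0^+$ and $\cG^-_\varphi=\cG_0^-r_\varphi^t$. Therefore
\[
 r_\varphi\cG_0r_\varphi^t=\cG^+_\varphi r_\varphi^t-r_\varphi\cG^-_\varphi=\cG_\varphi ,
\]
since the two terms $\cG^+_\varphi Q_\varphi\cG^-_\varphi$ cancel. It follows that
\begin{equation}\label{eq_moller}
 \{F,H\}=\langle\alpha_F,Z_H\rangle,\qquad\text{where}\quad
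 \alpha_F=dF\circ r,\quad Z_H=\cG_0\,\alpha_H .
\end{equation}

Let $C\subset\Omega$ be a compact set on which $F$ is microcausal. By Lemma~\ref{lemma_green}$(a)$, the map $r:\Omega\times\cE\to\cE$ is smooth, and its derivatives are finite sums of compositions of $\cG^+$, $Q$ and derivatives of $Q$. So $r$ is oriented on $C$, by Lemma~\ref{lemma_green}$(b)$ and Lemma~\ref{lemma_subst}$(a)$,$(b)$. By the Leibniz rule and Lemma~\ref{lemma_subst}$(b)$, the forms $\alpha_F$ and $\alpha_H$ are microcausal on $C$. Their derivatives are supported in $\supp\chi$ in all variables. By Lemma~\ref{lemma_subst}$(c)$, the weak derivatives $d^kZ_H=\cG_0\,d^k\alpha_H$ are oriented on $C$.

Next we check that $Z_H:\Omega\to\cE$ is smooth. Let $(\varphi_n,u_n)$ converge in $\Omega\times\cE^k$. Since $H$ is equicausal, $Z_H$ is oriented on the compact closure of $\{\varphi_n\}$. Hence $d^kZ_H(\varphi_n)(u_n)$ is bounded in $\cE$. It converges weakly, so it converges in $\cE$. As the domain is metrizable, each weak derivative is continuous with values in $\cE$. A difference quotient of $d^kZ_H$ is a mean of $d^{k+1}Z_H$ along a segment, so these are also derivatives in $\cE$.

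By \eqref{eq_moller} and the chain rule, $\{F,H\}$ is smooth. Its $k$-th derivative is a sum of terms $\langle d^j\alpha_F,d^{k-j}Z_H\rangle$, each of which is microcausal on $C$ by Lemma~\ref{lemma_subst}$(b)$. Taking for $C$ a point proves the first assertion, and taking any compact set proves the second.
\end{proof}

\begin{remark}
Applied to one-point sets, this proof shows that the terms $\langle d^j\alpha_F,d^{k-j}Z_H\rangle$ are microcausal for \emph{all} $F,H\in\Fmc$. This is the valid content of the wave front set computation in \cite[Theorem~4.13]{BM}. Without some uniformity, the sum of these terms need not be a derivative of the bracket.
\end{remark}

\begin{theorem}\label{thm_jacobi}
Let $F_1,F_2,F_3\in\Fmc$, at least two of them equicausal. Then the section $\sum_{\mathrm{cyc}}R(X_{F_1},X_{F_2})Y_{F_3}$ is supported in $K$, and \eqref{eq_jacobi} holds at every $\varphi\in\cU$.
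\end{theorem}

\begin{proof}
The inner brackets are microcausal by Theorem~\ref{thm_closure}, so the left-hand side is defined. We compute at the center of a chart. Put $T(u,v,w)=\langle dP_0(u)v,w\rangle$, using the original operator $P$, without cutoff. This form is symmetric in $v$ and $w$. Since $d^2\EL$ is symmetric and $\Gamma_0=0$, differentiating \eqref{eq_hessian} gives
\begin{equation}\label{eq_ricci}
 T(u,v,w)-T(v,u,w)=-\langle\EL,R(u,v)w\rangle .
\end{equation}
We also record that, for every functional supported in $K$,
\begin{equation}\label{eq_outside}
 Y_F=0\ \text{ outside }J^-(K),\qquad Y_F=-X_F\ \text{ outside }J^+(K).
\end{equation}
These two open regions cover $M\setminus K$. The claim on the support follows from \eqref{eq_outside} and the first Bianchi identity.

Let $u$ be supported in the interior of $\{\chi=1\}$. At the center, $dr(u)=-\cG^+_0dP_0(u)$, and so
\[
 d\alpha_F(u)(w)=d^2F(u,w)-T(u,w,Y_F).
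\]
By \eqref{eq_moller} and \eqref{eq_antisym}, $d\{F,H\}(u)=d\alpha_F(u)(X_H)-d\alpha_H(u)(X_F)$. Writing a bar for multiplication by $\chi$, this is
\begin{equation}\label{eq_first}
 d\{F,H\}(u)=d^2F(u,X_H)-d^2H(u,X_F)+T(u,\bar X_F,\bar Y_H)-T(u,\bar X_H,\bar Y_F).
\end{equation}
Both sides vanish for $u$ supported outside $K$: the left by Proposition~\ref{prop_pointwise}, the right by \eqref{eq_outside} and the symmetry of $T$. Thus \eqref{eq_first} holds for every $u$.

Now take $(F,H,u)=(F_1,F_2,\bar X_{F_3})$ and sum cyclically. The second derivatives cancel in pairs. After relabeling, what remains is
\[
 \sum_{\mathrm{cyc}}\Big(T(\bar X_{F_1},\bar X_{F_2},\bar Y_{F_3})-T(\bar X_{F_2},\bar X_{F_1},\bar Y_{F_3})\Big).
\]
By \eqref{eq_ricci} this is the right-hand side of \eqref{eq_jacobi} with an extra factor $\chi^3$, which equals $1$ near $K$.
\end{proof}

\section{Structure of the spaces of functionals}

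We use the topology of \cite{BFR,BM}. Exhaust the complement of $\Vb_+^k\cup\Vb_-^k$ by closed cones $\Xi_m$, each in the interior of the next. The space $\cE'_{\Xi_m}$ carries H\"ormander's topology. This is the initial topology for the pairings with smooth sections and for the properly supported pseudodifferential operators with microsupport disjoint from $\Xi_m$, viewed as maps into smooth sections. Give $\Fmc$ the initial topology for the maps
\[
 F\mapsto F(\varphi)\in\mathbb R,\qquad F\mapsto\nabla^kF_\varphi\in\varinjlim_m\cE'_{\Xi_m},
\]
where $\nabla^kF_\varphi$ denotes the $k$-th derivative in the chart centered at $\varphi$. The involution is trivial on real functionals, and is complex conjugation after complexification.

\begin{theorem}\label{thm_main}
Under the assumptions of Section~\ref{sec_lagr}, the following hold.
\begin{itemize}
\item[$(i)$] $\Fmc$ and $\Fec$ are nuclear locally convex spaces and commutative unital $*$-algebras. The Peierls bracket is defined on all of $\Fmc$, is bilinear and antisymmetric, and satisfies the Leibniz rule.
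\item[$(ii)$] $\{\Fmc,\Fec\}\subset\Fmc$ and $\{\Fec,\Fec\}\subset\Fec$.
\item[$(iii)$] Identity \eqref{eq_jacobi} holds for three microcausal functionals of which at least two are equicausal. In particular, they satisfy the Jacobi identity at every solution of the field equations, and on all of $\cU$ if $R=0$.
\end{itemize}
Consequently, if $R=0$, then $\Fec$ is a nuclear Poisson $*$-algebra and $\Fmc$ is a Poisson module over it.
\end{theorem}

\begin{proof}
Only nuclearity remains, and here the standard argument of \cite{BFR} applies. The space $\mathbb R$ and the spaces of smooth sections are nuclear. Nuclearity passes to products, to subspaces and to countable Hausdorff inductive limits \cite[Proposition~50.1]{Tre}. It therefore passes in turn to $\cE'_{\Xi_m}$, to $\varinjlim\cE'_{\Xi_m}$, to $\Fmc$ and to $\Fec$. All these spaces are Hausdorff, since evaluations separate their points.
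\end{proof}

For curved fibers we obtain a Poisson algebra by imposing the field equations. Call $W$ an \emph{admissible field} if it assigns to each $\varphi$ a distributional section $W_\varphi$ of $\varphi^*VB$, with two properties. First, $(\varphi,w)\mapsto\langle w,W_\varphi\rangle$ is smooth in charts. Second, for some compact set $L$, every $W_\varphi$ is supported in $L$, and $dW_\varphi(u)=0$ for $u$ supported outside $L$. Let $\mathcal I$ be the space of equicausal functionals of the form $\langle\EL,W\rangle$ with $W$ admissible. This is the analogue of the on-shell ideal of \cite[Section~5]{BM}, with distributional vector fields allowed.

\begin{corollary}
For every bundle, $\Fec/\mathcal I$ is a Poisson $*$-algebra.
\end{corollary}

\begin{proof}
If $W$ is admissible and $H\in\Fec$, then $HW$ is admissible, so $\mathcal I$ is an ideal for the product. Enlarge $K$ so that its interior contains $L$ and the set $J^+(S)\cap J^-(S)$, where $S$ is the union of the supports of the functionals involved. By the proof of Proposition~\ref{prop_pointwise}, variations outside $K$ do not affect $X_H$ or $Y_H$ on the interior of $K$. There $X_H=rZ_H$ depends smoothly on $\varphi$, and $\langle w,Y_H\rangle=dH(\cG^+w)$ is smooth in $(\varphi,w)$. Hence both $\nabla_{X_H}W=dW(X_H)+\Gamma(X_H,W)$ and $\sum_{\mathrm{cyc}}R(X_{F_1},X_{F_2})Y_{F_3}$ are admissible. By \eqref{eq_hessian} and $PX_H=0$,
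\[
 \{\langle\EL,W\rangle,H\}=\langle PX_H,W\rangle+\langle\EL,\nabla_{X_H}W\rangle=\langle\EL,\nabla_{X_H}W\rangle .
\]
So $\mathcal I$ is an ideal for the bracket, and by \eqref{eq_jacobi} it contains every defect of the Jacobi identity.
\end{proof}

\section{Free fields and wave maps}

We finish by showing that both corrections are needed. The first result is due to \cite{HRV}. We include an explicit example, so that the failure of the original statement can be checked here.

\begin{proposition}\label{prop_counter1}
For the free scalar field on $M=\mathbb R\times S^1$, with $P=\partial_t^2-\partial_\theta^2$, there are functionals $F,H$ whose derivatives all have smooth kernels, but whose bracket is discontinuous.
\end{proposition}

\begin{proof}
Choose an even $\omega\in C_c^\infty(\mathbb R)$ of integral $1$, and $\beta\in C_c^\infty((\frac23,\frac43))$ with $\beta(1)=1$. For $n\geq1$ write $\lambda=2^n$, and put
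\[
 f_n=\omega(t)\cos\lambda t\,\cos\lambda\theta,\qquad
 h_n=\lambda\,\omega(t)\sin\lambda t\,\cos\lambda\theta,\qquad
 \ell(\varphi)=\frac1{2\pi}\langle\omega,\varphi\rangle .
\]
Define
\[
 F(\varphi)=\sum_n\beta\big(2^n\ell(\varphi)\big)\langle f_n,\varphi\rangle,\qquad
 H(\varphi)=\sum_n\beta\big(2^n\ell(\varphi)\big)\langle h_n,\varphi\rangle .
\]
Integration by parts in $\theta$ bounds the $k$-th derivative of each $n$-th term by $2^{n(k+1-N)}$ times $C^N$ norms on $\supp\omega\times S^1$, for every $N$. All differentiated series thus converge locally uniformly, and $F,H$ are functionals. At a given $\varphi$, at most one term of each series has a nonzero derivative of any order. So all the kernels are smooth.

Let $\varphi_c=c\,\vartheta(t)$, where $\vartheta\in C_c^\infty(\mathbb R)$ equals $1$ on $\supp\omega$. Then $\ell(\varphi_c)=c$ and $\langle f_n,\varphi_c\rangle=\langle h_n,\varphi_c\rangle=0$. At $c=0$ both differentials vanish, and so does the bracket. At $c=2^{-n}$ they equal $f_n$ and $h_n$. On the mode $\cos\lambda\theta$, the propagator has kernel $\lambda^{-1}\sin\lambda(t-t')$. Since $\omega$ is even,
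\[
 \{F,H\}(\varphi_{2^{-n}})=-\pi\int\omega\cos^2\lambda t\,dt\int\omega\sin^2\lambda t\,dt\ \longrightarrow\ -\frac\pi4 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_counter2}
The Jacobi identity holds at $\varphi$ for all triples in $\Fec$ if and only if, at each $x\in M$, the covector $\EL(\varphi)(x)$ annihilates $R(u,v)w$ for all vertical vectors $u,v,w$ at $\varphi(x)$. For wave maps into the round sphere $S^2$, this happens if and only if $\varphi$ solves the field equations.
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{eq_jacobi}. For necessity, note that every test section is the differential at $\varphi$ of an equicausal functional $\psi\mapsto\int_M\rho(\psi(x))\,d\mu_g$, with $\rho\in C_c^\infty(B)$. Given a test section $w$, choose $F_3$ with $dF_3=P_\varphi w$ at $\varphi$. Then $X_{F_3}=0$ and $Y_{F_3}=w$, and \eqref{eq_jacobi} becomes
\[
 \sum_{\mathrm{cyc}}\{\{F_1,F_2\},F_3\}(\varphi)=-\langle\EL(\varphi),R(X_{F_1},X_{F_2})w\rangle .
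\]
If this vanishes for all $w$, then $\EL(\varphi)\circ R(X_{F_1},X_{F_2})=0$ pointwise. By (G1) and the solvability of the Cauchy problem, $X_{F_1}$ and $X_{F_2}$ can be given arbitrary values at any one point. This proves the first assertion.

For wave maps the connection is the Levi-Civita connection of the target metric $h$, and $P_\varphi$ is the Jacobi operator, as in \cite[Section~6]{BM}. On the unit sphere $R(u,v)w=h(v,w)u-h(u,w)v$, and these vectors span the tangent plane.
\end{proof}

\section{Conclusions}

Theorem~\ref{thm_main} recovers the Poisson structure of \cite{BM} with two changes. The curvature condition is exact, by Proposition~\ref{prop_counter2}. Some restriction on the functionals is unavoidable, by Proposition~\ref{prop_counter1}, although we do not claim that equicausality is the weakest one. In the proof, its only role for $H$ in the inclusion $\{\Fmc,H\}\subset\Fmc$ is to make the map $Z_H$ in \eqref{eq_moller} smooth with values in smooth sections.

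\end{document}
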